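# A short proof of the lower deviation theorem for branching Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, He and Mallein proved the Derrida–Shi conjecture on the probability that the maximum of a branching Brownian motion is unusually small, and described the process conditioned on this event. We give a short proof of all four of their theorems. The only input is the convergence of the unconditioned extremal process, which is already needed to state the results. The proof consists of one self-improving inequality and two applications of dominated convergence. It also gives convergence in total variation below the phase transition, and a single asymptotic formula across the transition.

## 1. Introduction

### 1.1 Setting

A particle starts at $0$, moves as a standard Brownian motion, and splits in two at rate $1$. Its children behave independently in the same way. Let $\mathcal N_t$ be the point measure of the positions at time $t$, let $M_t=\max\mathcal N_t$ be the largest position, and let $u(x,t)=\mathbb P(M_t\le x)$. Let $\tau$ be the first branching time and $X_\emptyset$ the path of the initial particle. For a point measure $\mu$, we write $\mu-y$ for its translate by $-y$.

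Put
$$
\gamma=\sqrt2-1,\qquad \lambda=\sqrt2\gamma,\qquad \kappa=\tfrac32\gamma,\qquad m_t=\sqrt2\,t-\tfrac{3}{2\sqrt2}\log(t\vee1).
$$
We will use the relations $\lambda+\sqrt2=2$, $\ \lambda^2/2+\sqrt2\lambda=1$ and $\kappa<1$.

We quote one result, due to Bramson [4] and Lalley–Sellke [9] for the maximum, and to Aïdékon–Berestycki–Brunet–Shi [1] and Arguin–Bovier–Kistler [2] for the point process. With the vague topology on point measures,
$$
(\mathcal N_t-m_t,\ M_t-m_t)\Longrightarrow(\mathcal E,\ \max\mathcal E), \tag{1}
$$
and the distribution function $w(z)=\mathbb P(\max\mathcal E\le z)$ is continuous and strictly positive on $\mathbb R$.

### 1.2 The limit objects

For a point process $\mathcal P$ and $y\in\mathbb R$, define a law $Q(\mathcal P,y)$ as follows. Take two independent copies of $\mathcal P$, each conditioned on $\{\max\mathcal P\le y\}$, superpose them, and translate the result by $-y$.

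**At and above the transition.** Let
$$C_1=\frac12\int_{\mathbb R}e^{-\lambda z}w(z)^2\,dz,$$
and let $\chi$ have density $e^{-\lambda z}w(z)^2/(2C_1)$. Given $\chi$, let $\mathcal E^-$ have law $Q(\mathcal E,\chi)$. Put $E=-\max\mathcal E^-$ and $\Pi=(\mathcal E^-,-E)$. For $y\geq0$ we have $\mathbb P(E\ge y\mid\chi)=w(\chi-y)^2/w(\chi)^2$, so
$$
\mathbb P(\chi\le x,\ E\ge y)=\frac{e^{-\lambda y}}{2C_1}\int_{-\infty}^{x-y}e^{-\lambda z}w(z)^2\,dz .
$$
In particular, $E$ is exponential with parameter $\lambda$.

**Below the transition.** For $\alpha<-\gamma$, put $\beta=-\sqrt2\alpha>\lambda$ and define a measure on $[0,\infty)\times\mathbb R$ by
$$
\nu_\beta(ds,dy)=\mathbf 1_{y\ge0}\,e^{-\beta y}\,\delta_0(ds)\,dy+\mathbf 1_{s>0}\,e^{(1-\beta^2/2)s-\beta y}\,u(y,s)^2\,ds\,dy .
$$
Writing $|\nu_\beta|$ for its total mass, set
$$
\Phi(\alpha)=\sqrt2\,|\nu_\beta|=-\frac1\alpha+\sqrt2\int_0^\infty\!\!\int_{\mathbb R}e^{(1-\alpha^2)s+\sqrt2\alpha y}u(y,s)^2\,dy\,ds .
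$$
Let $(\xi_\alpha,\chi_\alpha)$ have law $\nu_\beta/|\nu_\beta|$. Given that this pair equals $(s,y)$, let $\mathcal E_\alpha$ be $\delta_{-y}$ if $s=0$, and let it have law $Q(\mathcal N_s,y)$ if $s>0$. Put $E_\alpha=-\max\mathcal E_\alpha$. As above, for $x_1,x_3\ge0$,
$$
\mathbb P(\xi_\alpha\le x_1,\ \chi_\alpha\le x_2,\ E_\alpha\ge x_3)=\frac{e^{-\beta x_3}}{|\nu_\beta|}\,\nu_\beta\big([0,x_1]\times(-\infty,x_2-x_3]\big).
$$
In particular, $E_\alpha$ is exponential with parameter $\beta$.

### 1.3 The theorem

For a level $x=x_t$, put
$$
S=t-\tau\wedge t,\qquad Y=x-X_\emptyset(\tau\wedge t),\qquad Z=Y-m_S,\qquad \Pi_t=(\mathcal N_t-x,\ M_t-x).
$$
Let $\xi$ be standard Gaussian, and let $\zeta$ have density proportional to $y^\kappa e^{-2y^2}$ on $(0,\infty)$. Both are independent of $(\chi,\Pi)$.

**Theorem 1** (Chen–He–Mallein [5]). *The constants $C_1$ and $\Phi(\alpha)$ are finite and positive. The following hold as $t\to\infty$, with all convergences in law taken under $\mathbb P(\,\cdot\mid M_t\le x)$.*

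**(a)** *If $x=\sqrt2\alpha t$ with $-\gamma<\alpha<1$, and $v_\alpha=(\gamma+\alpha)/\sqrt2$, then*
$$
u(x,t)\sim C_1(v_\alpha t)^\kappa e^{-2\gamma(1-\alpha)t},\qquad
\left(\frac{\tau-(1-\alpha)t/\sqrt2}{\sqrt{(1-\alpha)t/(4\sqrt2)}},\,Z,\,\Pi_t\right)\Longrightarrow(\xi,\chi,\Pi).
$$

**(b)** *If $x=-\sqrt2\gamma t$, then*
$$
u(x,t)\sim\frac{C_1\,\Gamma(\frac{\kappa+1}2)}{\sqrt{2\pi}\;2^{(\kappa+1)/2}}\;t^{\kappa/2}e^{-(1+\gamma^2)t},\qquad
\left(\frac{t-\tau}{\sqrt t},\,Z,\,\Pi_t\right)\Longrightarrow(\zeta,\chi,\Pi).
$$

**(c)** *If $x=m_t-a_t$ with $a_t\to\infty$ and $a_t=o(t)$, then*
$$
u(x,t)\sim C_1e^{-\lambda a_t},\qquad
\left(\frac{\tau-a_t/2}{\sqrt{a_t/8}},\ \sqrt2\tau-a_t-X_\emptyset(\tau),\ \Pi_t\right)\Longrightarrow(\xi,\chi,\Pi).
$$

**(d)** *If $x=\sqrt2\alpha t$ with $\alpha<-\gamma$, then*
$$
u(x,t)\sim\frac{\Phi(\alpha)}{\sqrt{4\pi t}}\,e^{-(1+\alpha^2)t},\qquad
(S,Y,\Pi_t)\Longrightarrow\big(\xi_\alpha,\chi_\alpha,(\mathcal E_\alpha,-E_\alpha)\big).
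$$

These are Theorems 1.2, 1.6, 1.8 and 1.4 of [5], in that order. All numbering and comparisons refer to the 2020 arXiv version. We have corrected three misprints in its statements:

- the sign of $\chi_\alpha$ in the joint limit in (d);
- a missing factor $\sqrt2$ in the marginal law of $\xi_\alpha$;
- the normalising constant of the density of $\zeta$, which is printed inverted.

### 1.4 Previous work

Derrida and Shi proved the exponential rates and found the transition at $\alpha=-\gamma$ in [7]. In [8] they predicted the prefactors in (a) and (d), by a saddle point computation based on the first branching time.

The proof in [5] starts from the same decomposition. It uses the large deviation theorem of [7], together with a left tail bound obtained by discretising time and counting particles. It then localises the first branching time and position separately in each regime. For example, in case (a) the time is confined successively to windows of width $\varepsilon t$, $\sqrt t\log t$ and $A\sqrt t$. The argument takes seventeen lemmas, and the proof of (c) is omitted as similar.

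Ren, Song and Zhang [10] adapted this approach to super-Brownian motion, again with a separate localisation for each regime. Bai and Hartung [3] found the exponential rates under additional constraints on the first branching. I know of no other proof of Theorem 1.

### 1.5 What is new

The main contribution is the proof. We keep the first-branching decomposition of [5, 8], and the observation made there that it involves the *square* of $u$, which has a better left tail. The rest is replaced by three steps.

1. The only a priori bound we need follows in a few lines from the decomposition itself and tightness (Section 2). No large deviation result is used.
2. An exact exponential tilt writes the density of the first branching time and position as a product of three factors. One domination then proves (a), (b) and (c) together (Section 3).
3. A second tilt and one Gaussian integral prove both (d) and the finiteness of $\Phi$ (Section 4). The convergence in (d) turns out to hold in total variation.

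Section 5 is not needed for Theorem 1. It proves one formula for all levels $-\sqrt2\gamma t+o(t)$, which covers the estimates stated without proof in [5, Remark 1.7].

Throughout, $B$ is a standard Brownian motion and $p_r(y)=(2\pi r)^{-1/2}e^{-y^2/(2r)}$. Constants $C,c>0$ may change from line to line. They never depend on $t$ or on the variables of integration.

## 2. The first branching and a tail bound

The time $\tau$ is exponential with mean $1$ and independent of the initial motion. The branching property at $\tau$ therefore gives
$$
\begin{aligned}
\mathbb P(S\in ds,\ Y\in dy,\ M_t\le x)={}&e^{-t}p_t(x-y)\,\mathbf 1_{y\ge0}\,\delta_0(ds)\,dy\\
&+\mathbf 1_{0<s<t}\,e^{-(t-s)}p_{t-s}(x-y)\,u(y,s)^2\,ds\,dy .
\end{aligned}\tag{2}
$$
It also gives the conditional law of the particles:

**(K)** Given $M_t\le x$ and $(S,Y)=(s,y)$, the measure $\mathcal N_t-x$ equals $\delta_{-y}$ if $s=0$, and has law $Q(\mathcal N_s,y)$ if $s>0$.

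This kernel depends on neither $t$ nor $x$. So the main task is to find the limit of the measure (2).

By following one line of descent and applying Markov's inequality, we get
$$
u(y,s)\le\mathbb P(B_s\le y)\le e^{\theta y+\theta^2s/2}\qquad(\theta>0). \tag{3}
$$

**Lemma 2.** *For every $\theta\in(0,\lambda)$ there is $C_\theta<\infty$ such that $u(y,s)\le C_\theta\,e^{\theta(y-m_s)}$ for all $s\ge0$ and $y\in\mathbb R$.*

The bound is known; see [5, Lemma 2.2], and [6, Lemma 2.8] for the endpoint $\theta=\lambda$. We prove it directly.

*Proof.* Let $\rho=1-\sqrt2\theta-\theta^2/2>0$ and $g(y,s)=e^{\theta(y-m_s)}$. For $0\le s<t$ we have $m_t-m_s\le\sqrt2(t-s)$, and hence
$$
\int_{\mathbb R} e^{-(t-s)}p_{t-s}(x-y)\,g(y,s)\,dy=e^{-(1-\theta^2/2)(t-s)}g(x,s)\le e^{-\rho(t-s)}g(x,t). \tag{4}
$$
Choose $K$ such that $u(m_s-K,s)\le\rho/2$ for all $s\ge0$. This is possible by (1) for large $s$ and by (3) for bounded $s$. Considering $y\le m_s-K$ and $y>m_s-K$ separately, we find that
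$$
u^2\le\tfrac\rho2\,u+e^{\theta K}g\qquad\text{everywhere}.
$$

Fix $T$, and let $A$ be the supremum of $u/g$ over $\mathbb R\times[0,T]$. It is finite by (3). Integrate (2), using $\mathbf 1_{y\ge0}\le g(y,0)$, the last display and (4). This gives
$$
A\le1+\Big(\frac\rho2A+e^{\theta K}\Big)\int_0^\infty e^{-\rho r}\,dr=1+\frac A2+\frac{e^{\theta K}}\rho .
$$
So $A\le2+2e^{\theta K}/\rho$, whatever the value of $T$. ∎

Apply the lemma with $\theta=1/2$ when $z\le0$, and use $u\le1$ when $z>0$. Since $1-\lambda=\gamma<\lambda$, we obtain
$$
h_s(z):=e^{-\lambda z}u(m_s+z,s)^2\le Ce^{-\gamma|z|}\qquad(s\ge0,\ z\in\mathbb R). \tag{5}
$$
By (1), $h_s(z)\to h(z):=e^{-\lambda z}w(z)^2$ as $s\to\infty$. In particular, $C_1=\frac12\int h\in(0,\infty)$.

## 3. At and above the transition

**Proposition 3.** *Let $x=m_t-a$ with $a=a_t\to\infty$, and put $\sigma=\sqrt{a/8}$. Suppose that, as $t\to\infty$ (possibly along a sequence),*
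$$b_t:=\frac{t-a/2}{\sigma}\longrightarrow b\in(-\infty,\infty].$$
*If $b=\infty$, put $L=t-a/2$ and $G\equiv1$. If $b<\infty$, put $L=\sigma$ and $G(v)=(b-v)_+^\kappa$. Then*
$$
u(x,t)\sim C_1\,\mathbb E[G(\xi)]\;n_t,\qquad\text{where}\quad n_t=(L/t)^\kappa e^{-\lambda a}=L^\kappa e^{\lambda(x-\sqrt2t)} .
$$
*Moreover, let $V=(\tau-a/2)/\sigma$. Conditionally on $M_t\le x$,*
$$(V,Z,\Pi_t)\Longrightarrow(V_b,\chi,\Pi),$$
*where $V_b$ is independent of $(\chi,\Pi)$ and has density proportional to $G(v)p_1(v)$.*

*Proof.* In both cases $L\to\infty$. By (3) with $\theta=\lambda$, the first term of (2) has mass at most $e^{\lambda(x-\sqrt2t)}=o(n_t)$. So we may restrict to the event $\{\tau<t\}$.

**Step 1: an exact formula.** In the second term of (2), change variables from $(s,y)$ to $(v,z)$ by
$$
r=t-s=\frac a2+\sigma v=4\sigma^2+\sigma v,\qquad y=m_s+z .
$$
Let $\ell=\frac3{2\sqrt2}\log\frac t{s\vee1}$, where $t\ge1$. Since $t\le(s\vee1)(1+r)$, we have
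$$
0\le\ell\le2\log(1+r)\le2\sqrt r. \tag{6}
$$
Also
$$x-y=\sqrt2\,r-a-\ell-z,\qquad q:=x-y+\lambda r=2\sigma v-\ell-z.$$
Completing the square and using $\lambda^2/2+\sqrt2\lambda=1$, we get
$$
e^{-r}p_r(x-y)=e^{\lambda(x-y-\sqrt2r)}\,p_r(x-y+\lambda r)=e^{-\lambda(a+\ell+z)}\,p_r(q).
$$
Now $e^{-\lambda\ell}=((s\vee1)/t)^\kappa$. So, on the event $\{\tau<t,\ M_t\le x\}$, the pair $(V,Z)$ has density $n_tf_t$, where
$$
f_t(v,z)=\mathbf 1_{0<r<t}\,\Big(\frac{s\vee1}L\Big)^{\kappa}\cdot\sigma p_r(q)\cdot h_s(z). \tag{7}
$$

**Step 2: the pointwise limit.** Fix $(v,z)$ and note that $s=\sigma(b_t-v)$. If $v>b$, then $f_t(v,z)=0$ for large $t$. If $v<b$, then $s\to\infty$ and $(s/L)^\kappa\to G(v)$. In this case we also have $r/\sigma^2\to4$ and, by (6), $q/\sigma\to2v$. Hence $\sigma p_r(q)\to p_4(2v)=\frac12p_1(v)$. Therefore
$$
f_t(v,z)\longrightarrow f(v,z):=G(v)p_1(v)\cdot\tfrac12h(z)\qquad\text{almost everywhere}.
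$$

**Step 3: domination.** Take $t$ large, so that in particular $\sigma\ge10$, and let $0<r<t$. The ratio $s/L$ equals $1-v/b_t$ if $b=\infty$, and $b_t-v$ otherwise. So the first factor in (7) is at most $C(1+|v|)$.

By (6), $\ell\le\sigma+r/\sigma$. Using the arithmetic–geometric mean inequality, then this bound, and then $r/\sigma^2=4+v/\sigma$, we find
$$
\frac{q^2}{2r}\ \ge\ \frac{|q|}\sigma-\frac r{2\sigma^2}\ \ge\ 2|v|-\frac{|z|}\sigma-1-\frac{3r}{2\sigma^2}\ \ge\ \frac32|v|-\frac{|z|}{10}-7 .
$$
Together with (5) and $\gamma-\frac1{10}>\frac14$, this gives
$$
f_t(v,z)\le C\,\frac\sigma{\sqrt r}\,e^{-|v|-|z|/4}.
$$
On $\{r\ge\sigma^2\}$ we thus have the integrable majorant $Ce^{-|v|-|z|/4}$. On $\{0<r<\sigma^2\}$ we have $v<-3\sigma$. Since $\sigma\,dv=dr$, the integral of $f_t$ over this set is at most
$$Ce^{-3\sigma}\int_0^{\sigma^2}r^{-1/2}\,dr\longrightarrow0.$$
By dominated convergence, $f_t\to f$ in $L^1(\mathbb R^2)$. As $\iint f=C_1\mathbb E[G(\xi)]>0$, the asymptotics of $u(x,t)$ follow.

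**Step 4: the particles.** Let $F$ be a bounded continuous function of a point measure and a real number. For $s>0$, let $F_s(z)$ be the mean of $F(\mu,\max\mu)$ when $\mu$ has law
$$Q(\mathcal N_s,m_s+z)=Q(\mathcal N_s-m_s,z).$$
Put $F_s=0$ for $s\le0$, and let $F_\infty(z)$ be the corresponding mean under $Q(\mathcal E,z)$.

Since $w$ is continuous and positive, (1) remains true after both sides are conditioned on their second coordinate being at most $z$. Superposition, translation and the maximum of two real numbers are continuous operations. Hence $F_s(z)\to F_\infty(z)$ as $s\to\infty$, for each $z$.

Recall that $s\to\infty$ wherever $f(v,z)>0$. By (K), the $L^1$ convergence of $f_t$ and bounded convergence, every bounded measurable $H$ satisfies
$$
\begin{aligned}
\frac1{n_t}\,\mathbb E\big[H(V,Z)F(\Pi_t);\,M_t\le x\big]&=\iint H(v,z)F_s(z)f_t(v,z)\,dv\,dz+o(1)\\
&\longrightarrow\iint H(v,z)F_\infty(z)f(v,z)\,dv\,dz .
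\end{aligned}
$$
The limit equals $C_1\mathbb E[G(\xi)]\cdot\mathbb E[H(V_b,\chi)F(\Pi)]$. Dividing by $u(x,t)/n_t$ proves the joint convergence. ∎

**Proof of Theorem 1(a), (b) and (c).** If $x=\sqrt2\alpha t$ with $\alpha<1$, then
$$
\frac a2=\frac{1-\alpha}{\sqrt2}\,t+O(\log t),\qquad\sigma^2\sim\frac{(1-\alpha)t}{4\sqrt2},\qquad n_t=L^\kappa e^{-2\gamma(1-\alpha)t}.
$$

(a) Here $b=\infty$ and $L\sim v_\alpha t$, and the proposition gives the claim.

(b) Here $\alpha=-\gamma$, so $b=0$ and $L=\sigma\sim\sqrt t/2$. We have $2\gamma(1+\gamma)=1+\gamma^2$ and
$$
2^{-\kappa}\,\mathbb E[(-\xi)_+^\kappa]=\frac{\Gamma(\frac{\kappa+1}2)}{\sqrt{2\pi}\;2^{(\kappa+1)/2}} .
$$
Finally, $(t-\tau)/\sqrt t=(\sigma/\sqrt t)(b_t-V)$ converges, jointly with $(Z,\Pi_t)$, to $-V_0/2$. This variable has the law of $\zeta$.

(c) Here $b=\infty$ and $L\sim t$. On $\{\tau<t\}$, Step 1 gives $\sqrt2\tau-a-X_\emptyset(\tau)=Z+\ell$, with $\ell$ evaluated at $s=t-\tau$. Since $V$ is tight, $\tau/t\to0$ in conditional probability, and hence so does $\ell$. ∎

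## 4. Below the transition

**Proof of Theorem 1(d).** Here $x=-\beta t$ with $\beta>\lambda$. Expand $(x-y)^2=\big(\beta(t-s)+(y+\beta s)\big)^2$ in both terms of (2). This gives the exact identity
$$
\mathbb P(S\in ds,\ Y\in dy,\ M_t\le x)=\frac{e^{-(1+\beta^2/2)t}}{\sqrt{2\pi t}}\;R_t(s,y)\,\nu_\beta(ds,dy), \tag{8}
$$
where
$$
R_t(s,y)=\mathbf 1_{s<t}\,\sqrt{\frac t{t-s}}\,\exp\Big(-\frac{(y+\beta s)^2}{2(t-s)}\Big).
$$

Let $J(s)$ be the density on $(0,\infty)$ of the first marginal of $\nu_\beta$. Bound one factor of $u^2$ by Lemma 2, and the other by $\mathbb P(B_s\le y)$. For $0<\theta<\lambda$ we get
$$
\begin{aligned}
J(s)&\le C_\theta\,e^{(1-\beta^2/2)s-\theta m_s}\int_{\mathbb R}e^{-(\beta-\theta)y}\,\mathbb P(B_s\le y)\,dy\\
&=\frac{C_\theta}{\beta-\theta}\,e^{(1-\beta\theta+\theta^2/2)s-\theta m_s}.
\end{aligned}
$$
The exponential rate of the right side is $1-\beta\theta+\theta^2/2-\sqrt2\theta$. As $\theta\uparrow\lambda$, this tends to $\lambda(\lambda-\beta)<0$. Choosing $\theta$ close to $\lambda$ gives $J(s)\le Ce^{-cs}$. In particular, $\Phi(\alpha)=\sqrt2|\nu_\beta|$ is finite.

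Now $R_t\to1$ pointwise, $R_t\le\sqrt2$ on $\{s\le t/2\}$, and
$$
\int_{\{s>t/2\}}R_t\,d\nu_\beta\le Ce^{-ct/2}\int_0^t\sqrt{\frac t{t-s}}\,ds=2Ct\,e^{-ct/2}\longrightarrow0 .
$$
By dominated convergence, $R_t\to1$ in $L^1(\nu_\beta)$.

By (8), this proves the asymptotics of $u(x,t)$. It also shows that the conditional law of $(S,Y)$ tends to $\nu_\beta/|\nu_\beta|$ in total variation. The kernel (K) does not depend on $t$, and it is the kernel that defines $\mathcal E_\alpha$. So $(S,Y,\Pi_t)$ converges in total variation to the stated limit. ∎

The proof of Theorem 1 is complete.

## 5. A complement: one formula across the transition

**Proposition 4.** *If $k=k_t=o(t)$, then*
$$
\mathbb P(M_t\le-\lambda t+k)\sim 2^{-\kappa}C_1\;\mathbb E\big[(k-B_t)_+^\kappa\big]\;e^{-2\lambda t+\lambda k}.
$$

*Proof.* By passing to subsequences, we may assume that $k/\sqrt t\to b\in[-\infty,\infty]$.

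Suppose first that $b>-\infty$. In Proposition 3 we then have
$$t-a/2=k/2+O(\log t),\qquad \sigma\sim\sqrt t/2,\qquad b_t\to b.$$
The claim follows because $L^\kappa\,\mathbb E[G(\xi)]\sim2^{-\kappa}\mathbb E[(k-B_t)_+^\kappa]$, whether $b$ is finite or not.

Suppose now that $b=-\infty$. Put $\delta=|k|/t$, so that $\delta\to0$ and $\delta\sqrt t\to\infty$. We use (8) with $\beta=\lambda+\delta$. Its prefactor equals $e^{-2\lambda t+\lambda k}p_t(k)$. Let
$$
\psi=\frac{\beta^2}2+\sqrt2\beta-1=2\delta+\frac{\delta^2}2,\qquad\kappa'=\frac{3\beta}{2\sqrt2}=\kappa+O(\delta).
$$
The measure $\psi^{\kappa'+1}\nu_\beta$ gives vanishing mass to $\{s=0\}$. On $\{s>0\}$, in the variables $v=\psi s$ and $z=y-m_s$, its density is
$$
(v\vee\psi)^{\kappa'}e^{-v}\,e^{-\delta z}h_s(z).
$$
This tends to $v^\kappa e^{-v}h(z)$, and by (5) it is at most $Ce^{-v/2-|z|/4}$ for large $t$.

For fixed $(v,z)$ we have $s=o(\sqrt t)$, so $R_t\to1$. As in Section 4, $R_t\le\sqrt2$ on $\{s\le t/2\}$, while $\{s>t/2\}$ contributes at most $C\psi t\,e^{-\psi t/4}\to0$. Since $\psi^{\kappa'+1}\sim(2\delta)^{\kappa+1}$, dominated convergence gives
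$$
u(-\lambda t+k,t)\sim e^{-2\lambda t+\lambda k}\,p_t(k)\,\frac{2C_1\Gamma(\kappa+1)}{(2\delta)^{\kappa+1}} . \tag{9}
$$
This is the claim, because $\delta\sqrt t\to\infty$ implies
$$
\mathbb E\big[(k-B_t)_+^\kappa\big]=p_t(k)\int_0^\infty y^\kappa e^{-\delta y-y^2/(2t)}\,dy\sim p_t(k)\,\frac{\Gamma(\kappa+1)}{\delta^{\kappa+1}} .\qquad∎
$$

The exponent in (9) is $-2\sqrt2\gamma t-\sqrt2\gamma|k|-k^2/(2t)$. This corrects the exponent printed in the last formula of [5, Remark 1.7].
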